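\documentclass[aps,prd,showpacs]{revtex4}

\usepackage{amsmath}
\newcommand{\qs}{q\!\!\!/}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{An upper bound on the mass of the \lowercase{$b'$} quark\\
from the Higgs coupling to the $W$ boson}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gluon fusion excludes a sequential fourth generation only if no other
particle or coupling cancels its effect, and direct searches need a
hypothesis on its decays. We derive a bound that needs neither. A
dispersion relation shows that the new quarks lower the $hWW$ coupling
by an amount that other scalars and fermions can compensate, at fixed
$\rho$, only through doubly charged channels. We bound this amount from
below, at leading order, for every unitary $4\times4$
Cabibbo-Kobayashi-Maskawa matrix. When the doubly charged channels are
negligible, $\kappa_W>0.95$ gives $m_{b'}\lesssim280$ GeV for a $b'$
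lighter than the $t'$, and $m_{t'}\lesssim320$ GeV.
\end{abstract}

\maketitle

\section{Introduction}

A fourth family with the quantum numbers of the known ones gets its
masses from electroweak symmetry breaking and therefore does not
decouple. Its two quarks, $t'$ and $b'$, triple the amplitude for
$gg\to h$. For this reason the Standard Model (SM) with a fourth family
and nothing else was ruled out soon after the discovery of the Higgs
boson \cite{Djouadi,Kuflik,Eberhardt}. But the argument concerns an
amplitude, and amplitudes can cancel. Coloured scalars can produce the
cancellation \cite{HeValencia,Dobrescu}, and so can a second doublet
that reverses the sign of the $hb'\bar b'$ coupling \cite{DKS}. What can
be said about the $b'$ mass if the rest of the spectrum is unknown?

A similar question was raised for the direct searches by Oliveira and
Santos \cite{OS}. Instead of fixing a branching ratio, they computed the
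$b'$ decays in terms of the Cabibbo-Kobayashi-Maskawa (CKM) combination
$R_{CKM}=|V_{cb'}/(V_{tb'}V_{tb})|$, taking $m_{b'}<m_{t'}$. For masses
between 96 and 180 GeV the DELPHI, CDF and D0 data left an allowed band
with $R_{CKM}$ between about $10^{-4}$ and $10^{-2}$. Heavier quarks
were not constrained.

Apart from gluon fusion, three kinds of bounds are now available. The
first comes from later searches \cite{HungSher,Flacco}. CMS excluded
degenerate quarks below 685 GeV if they decay to the third family
\cite{CMS4}, and the ATLAS limit for a quark decaying to a $W$ and a
light quark is about 1.5 TeV \cite{ATLASWq}. These limits depend on the
decays, which new scalars can change completely \cite{Geller}. The limit
that holds for all decays is still the 46 GeV from LEP \cite{ALEPH}. The
second kind uses the details of a given scalar sector, such as the
signals of its heavy Higgs bosons \cite{Kang}, Higgs pair production
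\cite{Raju} or the size of its Yukawa couplings \cite{Bento}. These
constraints can be very strong, but they do not carry over from one
sector to another. The third is perturbative unitarity
\cite{CFH,Dighe}, which is general. It gives $m_{b'}\lesssim550$ GeV for
a degenerate doublet, or 390 GeV if the partial waves are required to
stay below $1/2$ instead of 1. It marks the end of perturbation theory
and is not an exclusion by data.

In this paper we obtain from data a bound that is independent of the
$b'$ decays and lifetime, of the CKM matrix, and of the couplings of the
Higgs boson to gluons, photons and fermions. For $m_{t'}\ge m_t$ it
reads
\begin{equation}
\left(\frac{m_{t'}^2+m_{b'}^2}{2}\right)^{1/2}\le
860\ \text{GeV}\times\sqrt{\epsilon}\,,\qquad
\epsilon\simeq1-\kappa_W^2+3\,\delta\rho+\Delta_{++}\,.
\label{intro}
\end{equation}
Here $\kappa_W$ is the $hWW$ coupling in units of its SM value,
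$\delta\rho=\rho-\rho_{SM}$, and $\Delta_{++}$ is an integral of the
$W_L^+W_L^+$ cross section. The last term vanishes at tree level unless
there is a doubly charged Higgs boson.

Two ingredients are known. The one-loop reduction of $\kappa_W$ by heavy
fermions in the one-doublet model goes back to ref.~\cite{CFH}. It was
studied in detail in ref.~\cite{Denner} and played a role in the
exclusion of that model. The dispersion relation is the $\pi\pi$ sum
rule of Adler and Olsson \cite{Adler}, applied to the Higgs boson by
Low, Rattazzi and Vichi \cite{LRV} and by Falkowski, Rychkov and Urbano
\cite{FRU}, who stressed the role of the doubly charged channel. Heavy
fermions have also been considered as an inelastic channel of $W_LW_L$
scattering \cite{NY}. What we add is a proof that most of the quark
contribution to the sum rule lies in partial waves that scalar exchange
cannot reach, for all masses and mixings. This turns a correction
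computed in one model into an inequality valid in a large class of them.
We know of no earlier bound of this type.

Section II specifies the models and derives a lower bound on quark pair
production by longitudinal $W$ bosons. Section III converts it into mass
limits and discusses their accuracy. We conclude in section IV.

\section{\lowercase{$b'$} production in longitudinal $W$ scattering}

We consider any renormalizable theory with the SM gauge group and four
sequential families. By sequential we mean that the charged current of
the eight quarks is left-handed, with a unitary $4\times4$ matrix $V$.
The angles and phases of $V$ are arbitrary. There may be any number of
scalars, coloured or not, with any potential and with flavour changing
or CP violating Yukawa couplings. There may also be other fermions,
provided they do not mix appreciably with the eight quarks.

We make two approximations. First, we neglect the electroweak gauge
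couplings at fixed $v=246$ GeV, so that $W_L^\pm$ become massless
Goldstone bosons $\pi^\pm$. In relating their amplitudes to the measured
$\kappa_W$ we drop terms of order $g^2/16\pi^2$ and $m_h^2/16\pi^2v^2$,
each about $2\times10^{-3}$. Second, we assume that the theory is weakly
coupled and compute the waves with $J\ge1$ of $\pi^+\pi^-\to q\bar q$ in
the Born approximation. Nothing is assumed about the true $J=0$ wave.

At low energy the forward $\pi^+\pi^-$ amplitude is $(4-3/\rho)\,s/v^2$
\cite{CGG}. Under $s\to-s$ it becomes the $\pi^+\pi^+$ amplitude. Since
no vector boson couples directly to the Goldstone bosons in our limit,
both amplitudes grow more slowly than $s$. Cauchy's theorem and the
optical theorem then give
\begin{equation}
4-\frac3\rho=\frac{v^2}{\pi}\int_0^\infty\frac{ds}{s}\,\sigma_{+-}(s)
-\Delta_{++}\,,\qquad
\Delta_{++}\equiv\frac{v^2}{\pi}\int_0^\infty\frac{ds}{s}\,
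\sigma_{++}(s)\,,
\label{sumrule}
\end{equation}
where $\sigma_{+\mp}$ are the total $\pi^+\pi^\mp$ cross sections. For
$\rho=1$ this is eq.~(21) of ref.~\cite{FRU}, with the Higgs peak kept
inside the integral. If the $hWW$ vertex is $2\hat\kappa M_W^2/v$, the
peak is $\sigma_{+-}=\pi\hat\kappa^2(m_h^2/v^2)\,\delta(s-m_h^2)$. It
contributes $\hat\kappa^2$, however the Higgs boson decays.

Different final states and different partial waves add incoherently in
$\sigma_{+-}$. If we keep only the Higgs peak and the quark pairs with
$J\ge1$, we obtain
\begin{equation}
\frac{3\,K_{J\ge1}}{16\pi^2v^2}\equiv
\frac{v^2}{\pi}\int\frac{ds}{s}\,
\sigma_{J\ge1}(\pi^+\pi^-\to q\bar q)
\le4-\frac3\rho-\hat\kappa^2+\Delta_{++}\,,
\label{ineq}
\end{equation}
where all flavour pairs are summed and the factor 3 counts colours. The
rest of this section gives a lower bound on $K_{J\ge1}$.

Whatever the number of doublets, the Goldstone couplings are fixed by
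the masses and by $V$,
\begin{equation}
\mathcal L=\frac{\sqrt2}{v}\,\pi^+\,\bar U\,
(m_UVP_L-Vm_DP_R)\,D+\text{h.c.}
\end{equation}
The tree amplitude for $\pi^+\pi^-\to U_i\bar U_k$ consists of down-type
quark exchange in the $t$ channel and of neutral scalar exchange in the
$s$ channel. The second part contains all the model dependence and is
pure $J=0$. Hence $K_{J\ge1}=K-K_0$, where $K$ is computed from quark
exchange alone and $K_0$ is its $J=0$ part.

Let $a_i=m_i^2$ and $b_j$ be the squared masses of the up-type and
down-type quarks. Let $q$ be the momentum of the exchanged quark and
$\tau=-q^2$. In the up-type mass basis we define the Hermitian matrices
\begin{equation}
x=\text{diag}\left(\frac{a_i}{\tau+a_i}\right),\qquad
y=V\,\text{diag}\left(\frac{b_j}{\tau+b_j}\right)V^\dagger,\qquad
\bar x=1-x\,,\qquad\bar y=1-y\,.
\end{equation}
Their eigenvalues lie between 0 and 1. Up to a phase, the quark exchange
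amplitude is $(2/v^2)\,\bar u(p_1)\Gamma\,v(p_2)$, with
\begin{equation}
\Gamma=\frac{m_im_k}{\tau}\,\bar y_{ik}\,\qs P_R
+y_{ik}\,(\qs P_L-m_iP_L-m_kP_R)\,.
\end{equation}
The physical region is $\tau>0$, $w\ge0$, where
\begin{equation}
w=s-s_0\,,\qquad s_0=\frac{(\tau+a_i)(\tau+a_k)}{\tau}\,.
\end{equation}
Using $2q\cdot p_1=a_i-\tau$ and $2q\cdot p_2=\tau-a_k$, the spin sum is
\begin{equation}
\sum|\bar u\Gamma v|^2=
w\left(\frac{a_ia_k}{\tau}|\bar y_{ik}|^2+\tau|y_{ik}|^2\right)
+w\,(a_i+a_k)|y_{ik}|^2+\frac{2a_i^3}{\tau}\,\delta_{ik}\,.
\label{spinsum}
\end{equation}
Since $d\sigma/d\tau=\sum|\mathcal M|^2/16\pi s^2$, each flavour pair
adds $4\int ds\,d\tau\,s^{-3}\sum|\bar u\Gamma v|^2$ to $K$. Down-type
final states are obtained by interchanging the roles of $x$ and $y$.

We integrate first over $s$ at fixed $\tau$, with
$\int_{s_0}^\infty w\,ds/s^3=1/2s_0$ and
$\int_{s_0}^\infty ds/s^3=1/2s_0^2$. Because $s_0$ factorizes in $i$ and
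$k$, the flavour sums become traces. Adding up-type and down-type final
states, the three terms of eq.~(\ref{spinsum}) give
\begin{equation}
K=K_1+K_2+\frac23\,S\,,\qquad S=\sum_i(a_i+b_i)\,,
\label{Ktot}
\end{equation}
\begin{equation}
K_1=4\int_0^\infty d\tau\,\Tr\left[(x\bar y)^2+(\bar xy)^2\right],
\qquad
K_2=4\int_0^\infty d\tau\,\Tr\left[xy\bar xy+yx\bar yx\right].
\end{equation}
In the sum $K_1+K_2$ the terms $\Tr(xy)^2$ cancel, and
\begin{equation}
K_1+K_2=4\int_0^\infty d\tau\,\Tr\left[x^2+y^2-x^2y-xy^2\right]
=4\sum_{ij}|V_{ij}|^2\left[a_i+b_j-I_1(a_i,b_j)\right].
\label{K12}
\end{equation}
The last step uses $d(\tau xy)/d\tau=xy(x+y-1)$ for each pair of
eigenvalues. The two integrals that we shall need are
\begin{equation}
I_1(a,b)=\int_0^\infty\frac{ab\,d\tau}{(\tau+a)(\tau+b)}
=\frac{ab}{a-b}\ln\frac ab\,,\qquad
I_2(a,b)=\int_0^\infty\frac{\tau^2\,d\tau}{(\tau+a)^2(\tau+b)^2}
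=\frac{a+b-2I_1}{(a-b)^2}\,.
\end{equation}

The calculation can be checked at this point. With a single Higgs
doublet and a light Higgs boson, scalar exchange is negligible and $K$
must saturate the sum rule. For one unmixed quark doublet the known
one-loop results \cite{CFH,Denner,Veltman} are, in units of
$3/16\pi^2v^2$,
\begin{equation}
1-\hat\kappa^2=\frac53(a+b)+2I_1\,,\qquad\rho-1=a+b-2I_1\,.
\label{known}
\end{equation}
They give $1-\hat\kappa^2+3(\rho-1)=\frac{14}{3}(a+b)-4I_1$. This equals
$K$ from eqs.~(\ref{Ktot}) and (\ref{K12}) for all $a$ and $b$.

We now bound $K_0$ from above. Put $M_\pm=m_i\pm m_k$ and $\mu=m_im_k$,
and let $\langle\cdots\rangle$ denote the angular average, that is, the
uniform average over $\tau$ at fixed $s$. The $J=0$ amplitudes are
spanned by $\bar uv$ and $\bar u\gamma_5v$. These are orthogonal in the
spin sum, with squared norms $2(s-M_+^2)$ and $2(s-M_-^2)$. Up to signs,
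their overlaps with $\bar u\Gamma v$ are
$M_+[wy_{ik}-\delta_{ik}a_i(1-a_i/\tau)]$ and $M_-wy_{ik}$. The $J=0$
part of the averaged spin sum is therefore
\begin{equation}
\frac{M_+^2}{2(s-M_+^2)}
\left|\langle wy_{ik}\rangle-\delta_{ik}\,a_i\varphi\right|^2
+\frac{M_-^2}{2(s-M_-^2)}\left|\langle wy_{ik}\rangle\right|^2 .
\label{J0}
\end{equation}
Here, with $\beta^2=1-4a_i/s$ and $L=\ln[(1+\beta)/(1-\beta)]$,
\begin{equation}
\varphi=\left\langle1-\frac{a_i}{\tau}\right\rangle
=1-(1-\beta^2)\frac{L}{2\beta}\,.
\end{equation}
The power series of $L$ gives $1\le L/2\beta\le1/(1-\beta^2)$, so
$0\le\varphi\le\beta^2$. Since $y_{ii}\ge0$, the cross term in
eq.~(\ref{J0}) is not positive and may be dropped. For $i=k$ the range
of $\tau$ has length $s\beta$, and the $\varphi^2$ term contributes to
$K_0$ the amount
\begin{equation}
8a_i^3\int\frac{ds}{s^3}\frac{\varphi^2}{\beta}
=a_i\int_0^1d\beta\,(1-\beta^2)\,\varphi^2\le\frac{2}{35}\,a_i\,.
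\label{phi}
\end{equation}

For the remaining terms we write $w=r_0^2-r^2$, where
$r=(\tau-\mu)/\sqrt\tau$ and $r_0^2=s-M_+^2$. The interval of $\tau$ on
which $|r|\le R$ has length $R\sqrt{R^2+4\mu}$. For $R\le r_0$ this is
at most a fraction $R/r_0$ of the whole range. It follows that
$\langle r^2\rangle\ge r_0^2/3$, or
$\langle w\rangle\le\frac23(s-M_+^2)$. By the Cauchy-Schwarz inequality,
\begin{equation}
|\langle wy_{ik}\rangle|^2\le
\langle w\rangle\,\langle w|y_{ik}|^2\rangle\le
\frac23\,(s-M_\pm^2)\,\langle w|y_{ik}|^2\rangle
\end{equation}
for either sign. As $M_+^2+M_-^2=2(a_i+a_k)$, the terms of
eq.~(\ref{J0}) quadratic in $y$ are at most $2/3$ of the average of the
second term in eq.~(\ref{spinsum}). Thus
$K_0\le\frac23K_2+\frac2{35}S$, and
\begin{equation}
K_{J\ge1}\ge\frac23\,K_1+\frac13\,(K_1+K_2)+\frac{64}{105}\,S\,.
\label{Klow}
\end{equation}

It remains to minimize over the CKM matrix. We label the quarks of each
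charge in order of increasing mass. Let $P$ and $Q$ be positive
semidefinite matrices, with eigenvalues arranged in increasing
($\uparrow$) or decreasing ($\downarrow$) order. Then
\begin{equation}
\Tr\,PQ\le\sum_ip_i^\uparrow q_i^\uparrow\,,\qquad
\Tr\,(PQ)^2\ge\sum_i\left(p_i^\uparrow q_i^\downarrow\right)^2 .
\end{equation}
The first is von Neumann's trace inequality. The second follows from the
theorem of Gel'fand, Naimark and Lidskii \cite{Bhatia}, which states
that for positive definite matrices the logarithms of the eigenvalues of
$PQ$ majorize the numbers $\ln(p_i^\uparrow q_i^\downarrow)$. One
applies the convex function $e^{2z}$ and reaches singular matrices by
continuity.

We use the first inequality for $\Tr\,x^2y$ and $\Tr\,xy^2$ in
eq.~(\ref{K12}), and the second for the two terms of $K_1$. The
eigenvalues of $x$ and $y$ increase with the mass, while those of
$\bar x$ and $\bar y$ decrease. So both integrands are smallest at
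$V=1$, for every $\tau$. Evaluating eq.~(\ref{Klow}) there, we find that
for every unitary $V$
\begin{equation}
K_{J\ge1}\ge\sum_{i=1}^4F(a_i,b_i)\,,\qquad
F(a,b)=\frac83(a^2+b^2)\,I_2(a,b)+\frac{68}{35}(a+b)-\frac43I_1(a,b)\,.
\label{F}
\end{equation}

\section{Results and discussion}

To compare with experiment we must account for the top quark, since the
data are normalized to SM predictions that include its loops. We neglect
the five lighter quark masses and put $z_t=m_t^2/16\pi^2v^2=0.0031$. By
eq.~(\ref{known}), to first order in the corrections,
\begin{equation}
4-\frac3\rho-\hat\kappa^2=14z_t+1-\kappa_W^2+3\,\delta\rho\,.
\end{equation}
Suppose first that $m_{t'}\ge m_t$. The third family then enters
eq.~(\ref{F}) through $F(m_t^2,0)=(\frac{14}3-\frac2{35})m_t^2$, which
cancels almost all of the term $14z_t$. Equations (\ref{ineq}) and
(\ref{F}) give our main result,
\begin{equation}
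\frac{3\,F(m_{t'}^2,m_{b'}^2)}{16\pi^2v^2}\le\epsilon\equiv
1-\kappa_W^2+3\,\delta\rho+\Delta_{++}+\frac{6}{35}z_t\,.
\label{main}
\end{equation}
The new leptons have been left out. If the neutrinos are Dirac particles
they add $F(m_{\nu'}^2,m_{\tau'}^2)/16\pi^2v^2$ to the left-hand side.
Extra neutral Higgs bosons and pairs of coloured scalars also add
positive terms to $\sigma_{+-}$. In this channel, the particles
introduced to hide the fourth family from gluon fusion can only tighten
the bound.

Explicit limits follow from $I_1\le\sqrt{ab}$ and $I_2\ge2/[3(a+b)]$.
They are obtained by using
$(\tau+\sqrt{ab})^2\le(\tau+a)(\tau+b)\le(\tau+\frac{a+b}2)^2$ in the
integrals, and they imply
\begin{equation}
F(a,b)\ge\frac{16}{9}\,\frac{a^2+b^2}{a+b}+\frac{68}{35}(a+b)
-\frac43\sqrt{ab}\ \ge\ \frac{682}{315}\,(a+b)\,.
\label{Flow}
\end{equation}
We also have $(a^2+b^2)/(a+b)\ge(23a-7b)/25$, which is equivalent to
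$(a-4b)^2\ge0$. Inserted in the middle expression it gives
$F\ge3.578\,a+1.445\,b-\frac43\sqrt{ab}\ge3.27\,a$, and by symmetry
$F\ge3.27\,b$. With $4\pi v=3094$ GeV we obtain
\begin{equation}
\left(\frac{m_{t'}^2+m_{b'}^2}{2}\right)^{1/2}\le
860\ \text{GeV}\,\sqrt\epsilon\,,\qquad
\max(m_{t'},m_{b'})\le990\ \text{GeV}\,\sqrt\epsilon\,.
\label{masses}
\end{equation}
In particular the first inequality bounds the lighter quark.

If $m_{t'}<m_t$, the lighter quark is below $m_t$ by assumption. The
mass ordering in eq.~(\ref{F}) now pairs the $b'$ with the top, and the
same steps give
\begin{equation}
m_{b'}^2\le(990\ \text{GeV})^2\,\epsilon+1.43\,m_t^2\,.
\label{inverted}
\end{equation}

Little has been lost in the inequalities. The one-doublet model belongs
to our class. With light leptons it has
$16\pi^2v^2\epsilon/3\simeq\frac{14}3(a+b)-4I_1$, which equals
$\frac83(a+b)$ at $b=a$ and $3.98\,a$ at $b=a/4$. These numbers are to
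be compared with $682/315=2.17$ and 3.27. Hence neither coefficient in
eq.~(\ref{masses}) can be lowered by more than about 10\% in a bound of
the same generality.

For a degenerate and unmixed doublet of mass $m$, $K_0$ can be computed
exactly. In this case
$\langle wy\rangle-m^2\varphi=m^2(L/\beta-2)$, and the change of
variable of eq.~(\ref{phi}) gives
\begin{equation}
K_0=2m^2\int_0^1d\beta\,(1-\beta^2)\left(\frac L\beta-2\right)^2
=\frac43(10-\pi^2)\,m^2\,,\qquad
K_{J\ge1}=\frac43(\pi^2-6)\,m^2\,.
\end{equation}
We have used the values $2\pi^2/3$, $\pi^2/3$, $\pi^2/4$ and 1 for the
integrals of $L^2/\beta^2$, $L^2$, $L/\beta$ and $\beta L$. Since
$K=16m^2/3$, scalar exchange can remove at most 3.3\% of the effect. The
bound becomes $m\le787\ \text{GeV}\sqrt\epsilon$.

We turn to $\Delta_{++}$, the only term that can weaken the result
substantially. At tree level it requires a doubly charged scalar coupled
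to $W^+W^+$. At one loop it requires a pair of particles of total charge
two. No such pair can be produced from quarks, vector-like quarks or
scalar colour triplets of charges $2/3$ and $-1/3$, from neutral
coloured weak singlets, or from sequential leptons with Dirac neutrinos.
Any number of these is therefore harmless. A Majorana mass for $\nu'$
would allow $\pi^+\pi^+\to\tau'^+\tau'^+$, which would have to be
included.

A second doublet contributes through $\pi^+\pi^+\to H^+H^+$. In the
alignment limit, with neutral states $H$ and $A$, the relevant terms of
the potential are
\begin{equation}
\frac{m_H^2-m_A^2}{2v^2}(\pi^-H^+)^2+\frac{\pi^-H^+}{v}
\left[(m_H^2-m_{H^\pm}^2)H-i(m_A^2-m_{H^\pm}^2)A\right]+\text{h.c.}
\end{equation}
The contact and exchange diagrams add up to $-[f(-t)+f(-u)]/v^2$, where
\begin{equation}
f(\tau)=\frac{(m_H^2-m_A^2)(\tau+m_{H^\pm}^2)^2}
{(\tau+m_H^2)(\tau+m_A^2)}\,.
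\end{equation}
We use $[f(-t)+f(-u)]^2\le2f(-t)^2+2f(-u)^2$, include the factor $1/2$
for identical particles, and integrate over $s$ as before, now with
$s_0=(\tau+m_{H^\pm}^2)^2/\tau$. The charged Higgs mass drops out and
\begin{equation}
\Delta_{++}\le\frac{m_H^2+m_A^2-2I_1(m_H^2,m_A^2)}{16\pi^2v^2}\,.
\label{Dpp}
\end{equation}
This is about 0.0014 for $|m_H-m_A|=100$ GeV. Doublets thus matter only
if they are strongly split or very numerous.

For the numerical limits we need a determination of $\kappa_W$ in which
the couplings to gluons, photons and third family fermions are free. The
ATLAS fit of this kind gives $\kappa_W=1.05\pm0.06$ \cite{ATLAS}. A
recent combination of ATLAS and CMS data with a common $W$ and $Z$
coupling gives $1.035^{+0.051}_{-0.053}$ \cite{Gfitter}. In the Gaussian
approximation both correspond to $\kappa_W>0.95$ at one-sided 95\% CL.
These fits assume that there are no new Higgs decays. A new branching
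fraction $B$ would multiply the extracted couplings by $(1-B)^{-1/2}$,
so the lower limit would still hold. For the $\rho$ parameter we allow
$\delta\rho=\alpha T$ with $T<0.3$, which is generous \cite{PDG} and
gives $3\,\delta\rho\lesssim0.007$. Altogether
$\epsilon\le0.105+\Delta_{++}$.

\begin{table}[htbp]
\caption{Leading order upper bounds in GeV, rounded to the nearest
5 GeV. The first two mass columns hold for every CKM matrix. The second
also applies to the $b'$ if $m_{t'}\ge m_t$. The first two rows neglect
$\Delta_{++}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
$\epsilon$ & input & lighter quark & $t'$ & degenerate, unmixed\\
\hline
0.105 & $\kappa_W>0.95$ (present fits) & 280 & 320 & 255\\
0.16 & $\kappa_W>0.92$ & 345 & 395 & 315\\
0.05 & future example & 190 & 220 & 175\\
\end{tabular}
\end{ruledtabular}
\end{table}

The limits are shown in table~\ref{tab}. For the ordering
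$m_{b'}<m_{t'}$ of ref.~\cite{OS}, the whole region above 280 GeV in the
$(R_{CKM},m_{b'})$ plane is excluded, whatever the decays. In the
remaining case, a $t'$ lighter than the top and a heavy $b'$,
eq.~(\ref{inverted}) gives $m_{b'}\lesssim380$ GeV.

As an example, take the benchmark of ref.~\cite{DKS}, which was built to
make the fourth family invisible in single Higgs rates. It has
$m_{t'}=550$ GeV, $m_{b'}=510$ GeV, $m_H=400$ GeV and $m_A=810$ GeV.
Equation (\ref{Flow}) requires $\epsilon\ge0.38$, while eq.~(\ref{Dpp})
gives $\Delta_{++}\le0.023$ in the alignment limit. The leading order
prediction is then $\kappa_W\lesssim0.81$. Reversing the sign of the
down-type Yukawa couplings does not help, because they do not enter
$K_{J\ge1}$.

The numbers in the table carry two uncertainties that we have not
computed. The first is the QCD and Yukawa correction to the Born cross
section. A relative change $\delta$ in the fourth family contribution
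rescales the masses by $(1+\delta)^{-1/2}$. We make no claim about
models so strongly coupled that $\delta$ is of order one.

The second is that the fits treat the $hWW$ vertex as independent of the
$W$ momenta. Loops of the new quarks give it a form factor. Judging from
the analogous quark loop in the pion charge radius \cite{Tarrach}, its
relative size at virtuality $Q^2$ is about $Q^2/8\pi^2v^2$. This is
negligible in Higgs decays, but it is 3--5\% in associated production at
$Q=400$--$500$ GeV, which is one of the inputs of the fits. A precise
confidence limit would need a dedicated fit. The second row of the table
shows what happens if such effects lower the limit on $\kappa_W$ by
0.03 or, equivalently, if $\Delta_{++}\simeq0.05$.

\section{Conclusion}

We have shown that heavy sequential quarks lower the $hWW$ coupling by a
minimum amount, eq.~(\ref{main}), in any weakly coupled extension of the
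SM by scalars and fermions. At fixed $\rho$, only doubly charged
channels can compensate it. The inequality holds for every CKM matrix
and involves neither the decays of the new quarks nor gluon fusion. The
mass bounds that follow from it are within about 10\% of the best
possible ones at this order.

With present fits and negligible $\Delta_{++}$, the lighter quark must
lie below about 280 GeV and the $t'$ below about 320 GeV. The first
number is half the usual unitarity limit. Models that place a hidden
fourth family near that limit are in conflict with the measured $hWW$
coupling, even if they reproduce the $hgg$ and $h\gamma\gamma$ couplings
exactly.

Our bound does not yet reach the interval from 96 to 180 GeV studied in
ref.~\cite{OS}. In extended models that interval still has to be
excluded with some hypothesis on the decays or on the new particles. For
a fourth family with negligible mixing, no reordering of the masses is
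needed and eq.~(\ref{masses}) holds also for $m_{t'}<m_t$. It would
cover the whole interval for $\epsilon<0.012$. This calls for a
measurement of $\kappa_W$ to a few parts per thousand, the precision
expected at an $e^+e^-$ Higgs factory, and for the gauge corrections
that we have left out.

\end{document}
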